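\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Entanglement, N\'eel order and scaling at the isotropic point of the XXZ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the ground state concurrence $C$ of the XXZ model falls from its maximum $C_0$ at $\Delta=1$. Earlier work reported a parabola for the chain and a cusp in higher dimensions. We prove that there is no cusp in any dimension. We also prove that the parabolic law fails in the presence of N\'eel order: near $\Delta=1$, $C_0-C\geq c|\Delta-1|^{3/2}$ on the square lattice and $C_0-C\geq c(\Delta-1)^2\ln(1/|\Delta-1|)$ on the cubic lattice, with $c>0$. The proof uses no spin-wave approximation, and it shows that the transition is of first order on both lattices. For the chain, the exact coefficient of the parabola is $(7-4\ln2)/90$, and $C_0-C$ depends on the correlation length $\xi$ as $(\ln\xi)^{-4}$ rather than $1/\xi$.
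\end{abstract}

\maketitle

Entanglement is a resource for quantum information processing \cite{NC}, and it is also a property of the ground state of almost any interacting system. For two spins it can be measured by the concurrence \cite{Wootters}, which in a quantum magnet is a function of ordinary correlation functions \cite{OW}. Since the concurrence of the transverse Ising chain was found to obey scaling near the critical point \cite{Osterloh}, its singularities have been widely used to characterize quantum phase transitions \cite{Amico}.

The XXZ antiferromagnet is a standard example. For the chain, Gu, Lin and Li \cite{GLL} found that the nearest-neighbor concurrence is largest at the isotropic point $\Delta=1$, and they described the peak by the laws $C=C_0-C_1(\Delta-1)^2$ and $C=C_0-1/2\xi$. Yang \cite{MFYang} related the smoothness of this peak to that of the energy. Sylju{\aa}sen \cite{Syl} observed the maximum on the square lattice by Monte Carlo simulation, and Gu, Tian and Lin \cite{GTL} proved it for finite hypercubic lattices of any dimension $d$. From spin-wave theory and small clusters, the latter authors also concluded that for $d\geq2$ the infinite system has a cusp at $\Delta=1$, with a discontinuous first derivative. To our knowledge the shape of the peak for $d\geq2$ has not been treated rigorously.

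The purpose of this paper is to find out where the quadratic law holds. We first show that the slope of $C$ at $\Delta=1$ vanishes in every dimension, so that the reported cusp does not exist. We then obtain the exact asymptotic form of both laws for the chain. Our main result, Eq.~(\ref{main}) below, is that on the square and cubic lattices the peak has infinite curvature, with a singularity at least as strong as that of free spin waves.

We consider spins $\bm S=\bm\sigma/2$ on a periodic hypercubic lattice of $N=L^d$ sites, with $L$ even. The Hamiltonian is
\begin{equation}
H=\sum_{\av{lm}}\bm S_l\cdot\bm S_m+\eps O,\qquad O=\sum_{\av{lm}}S^z_lS^z_m,\qquad \eps=\Delta-1,
\end{equation}
and we take $|\eps|\leq1/2$. The ground state $\psi$ is unique and obeys the Marshall sign rule \cite{LM}. Its energy $e_L(\Delta)$ per bond is concave and converges uniformly to a limit $e(\Delta)$. The nearest-neighbor correlations $G^{\alpha\alpha}=\av{S_l^\alpha S_m^\alpha}$ satisfy $G^{zz}=e_L'$ and $2G^{xx}+\Delta G^{zz}=e_L$. By symmetry, two neighbors have the reduced density matrix
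\begin{equation}
\rho=\begin{pmatrix}u&0&0&0\\0&w&z&0\\0&z&w&0\\0&0&0&u\end{pmatrix},\qquad u=\tfrac14+G^{zz},\quad z=2G^{xx}\leq0 ,
\end{equation}
whose concurrence is \cite{OW,MFYang,GTL}
\begin{equation}
C_L=2\max(0,|z|-u)=\max\left[0,\,-2(e_L-\eps e_L')-\tfrac12\right]. \label{conc}
\end{equation}
We write $C(\Delta)$ for any limit point of $C_L(\Delta)$ as $L\to\infty$. It is unique wherever $e$ is differentiable, and also at $\Delta=1$, where $C_0=-2e(1)-1/2$.

Note that $C_0>0$. Indeed, in the N\'eel product state, replace $|\!\uparrow\downarrow\rangle$ by $\cos t\,|\!\uparrow\downarrow\rangle-\sin t\,|\!\downarrow\uparrow\rangle$ on a periodic set of well separated bonds. This gains energy of order $t$ and costs energy of order $t^2$, so $e(1)<-1/4$. For small $\eps$ and large $L$ we may therefore drop the maximum in Eq.~(\ref{conc}).

The absence of a cusp now follows from concavity. Equation (\ref{conc}) gives $C_0-C=2\int_1^\Delta[e'(t)-G]\,dt$, where $G$ is a limit point of $e_L'(\Delta)$ and so lies between the one-sided derivatives of $e$ at $\Delta$. As $\Delta\to1^\pm$, both of these derivatives tend to $e'(1^\pm)$. Since $e'$ is monotone,
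\begin{equation}
0\leq C_0-C\leq2|\eps|\,|e'(1^\pm)-G|=o(|\eps|). \label{nocusp}
\end{equation}
Thus in every dimension $C$ is differentiable at $\Delta=1$ with zero slope, even if the energy has a kink there.

For the chain, the shape of the peak can be extracted from the Bethe ansatz energy of Yang and Yang \cite{YY}. Put $\Delta=\cosh\lambda$, with $\lambda=i\gamma$ for $\Delta<1$. Their result can be written as
\begin{equation}
e=\frac\Delta4-\frac{\sinh\lambda}{\lambda}F,\qquad
F=\begin{cases}\displaystyle \ln2-2\gamma\int_0^\infty\frac{\tanh\gamma x}{e^{2\pi x}-1}\,dx,&\Delta<1,\\[3mm]
\displaystyle \frac\lambda2+\lambda\sum_{n\geq1}(1-\tanh n\lambda),&\Delta>1,\end{cases}
\end{equation}
and they showed that all derivatives of $e$ are continuous at $\Delta=1$. We expand $\tanh\gamma x$ and use $\int_0^\infty x^{2n-1}(e^{2\pi x}-1)^{-1}dx=|B_{2n}|/4n$, where $B_{2n}$ are the Bernoulli numbers. This gives the Taylor series
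\begin{equation}
F\sim\ln2+\sum_{n\geq1}\frac{4^n(4^n-1)B_{2n}^2}{2n\,(2n)!}\lambda^{2n}
=\ln2+\frac{\lambda^2}{12}+\frac{\lambda^4}{360}+\frac{\lambda^6}{1890}+\cdots. \label{series}
\end{equation}
With $\lambda^2=2\eps-\eps^2/3+4\eps^3/45+\cdots$ we have
\[
F=\ln2+\frac\eps6-\frac{\eps^2}{60}+\frac{\eps^3}{126}+\cdots,\qquad
\frac{\sinh\lambda}{\lambda}=1+\frac\eps3-\frac{\eps^2}{45}+\frac{\eps^3}{189}+\cdots .
\]
The coefficients of $\eps^2$ and $\eps^3$ in $e$ are therefore $(4\ln2-7)/180$ and $(1-4\ln2)/756$. Since $C'=2\eps e''$,
\begin{equation}
C=2\ln2-1-C_1\eps^2-\frac{4\ln2-1}{189}\,\eps^3+O(\eps^4),\qquad C_1=\frac{7-4\ln2}{90}\simeq0.04697 . \label{chain}
\end{equation}
The coefficient given in Ref.~\cite{GLL}, $2\ln2-1/2-2/\pi-2/\pi^2\simeq0.04703$, is very close to this. It equals $C(1)-C(0)$, so it belongs to the parabola drawn through the free-fermion point. The coefficients in Eq.~(\ref{series}) grow as $4(2n-1)!/\pi^{4n}$, so $C$ is smooth but not analytic at its maximum.

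For $\Delta>1$ the correlation length used in Ref.~\cite{GLL} is \cite{Baxter}
\begin{equation}
\frac1\xi=\frac\lambda2+\sum_{n\geq1}\frac{(-1)^n}{n}\tanh n\lambda=\sum_{m\geq0}\frac{2}{(2m+1)\sinh\pi\alpha_m},\qquad \alpha_m=\frac{(2m+1)\pi}{2\lambda}.
\end{equation}
The second form follows from $\tanh(\lambda x)/x=(2/\lambda)\sum_m(x^2+\alpha_m^2)^{-1}$ and $\sum_{n\in\mathbb Z}(-1)^n/(n^2+\alpha^2)=\pi/(\alpha\sinh\pi\alpha)$. The sums may be interchanged because pairs of consecutive terms have a fixed sign. Hence $\ln4\xi=\pi^2/2\lambda+O(e^{-\pi^2/\lambda})$, and Eq.~(\ref{chain}) becomes
\begin{equation}
C_0-C=\frac{\pi^8C_1}{64\,(\ln4\xi)^4}\left[1+O\!\left((\ln\xi)^{-2}\right)\right]. \label{log}
\end{equation}
In particular $\xi(C_0-C)\to\infty$, so the law $C_0-C=1/2\xi$ can only be an approximation at moderate $\xi$.

We now turn to the square and cubic lattices. We shall prove that there are constants $c,\eps_0>0$ such that, for $0<|\eps|<\eps_0$,
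\begin{equation}
C_0-C(\Delta)\geq\begin{cases}c\,|\Delta-1|^{3/2},&d=2,\\[1mm] c\,(\Delta-1)^2\ln\dfrac1{|\Delta-1|},&d=3.\end{cases} \label{main}
\end{equation}
The physical reason is as follows. The anisotropy gives a Goldstone mode an energy of order $\omega_k=(k^2+|\eps|)^{1/2}$, and a change of $\Delta$ squeezes this mode. For free spin waves the response $|e''|$ is of order $\int d^dk\,\omega_k^{-3}$, which diverges as $\eps\to0$ when $d\leq3$. A similar divergence is known for the susceptibility of classical ferromagnets \cite{LP}. Our proof has two steps. We first show that $\Delta$ does couple to the Goldstone modes, in the sense that $G^{xx}-G^{zz}$ stays away from zero as $\eps\to0$. We then apply the Bogoliubov inequality to a squeezing operator built from the spins.

We use two known results. The first is N\'eel order: at $\Delta=1$ the infinite lattice has a translation invariant state $\Omega$, with energy $e(1)$ per bond, such that along growing cubes $\Lambda$
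\begin{equation}
\lim_\Lambda\Omega(\bm m_\Lambda^2)>0,\qquad \bm m_\Lambda=|\Lambda|^{-1}\sum_{l\in\Lambda}(-1)^l\bm S_l . \label{neel}
\end{equation}
For $d=3$ this is due to Kennedy, Lieb and Shastry \cite{KLS}. (They bound the order parameter of the whole torus. It is an average of translates of $\bm m_\Lambda$, so Eq.~(\ref{neel}) follows by convexity for any limit state.) For $d=2$ it is the recent bootstrap theorem of Chadha {\it et al.} \cite{Chadha}. The second result is the infrared bound that follows from reflection positivity for $\Delta\geq0$ \cite{KLS,RP}. Let $K=H-\av H$, $Y_l=S_l^y$ and $\hat Y_k=N^{-1/2}\sum_le^{ikl}Y_l$. Then
\begin{equation}
\av{\hat Y_k^\dagger K^{-1}\hat Y_k}\leq\frac{1}{4\sum_{\mu=1}^d(1+\cos k_\mu)},\qquad k\neq(\pi,\dots,\pi). \label{IR}
\end{equation}

The first step is to prove that, for some $\eta>0$,
\begin{equation}
e(\Delta)\leq e(1)+\tfrac13e(1)\,\eps-\eta|\eps| . \label{kink}
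\end{equation}
This says that the transition is of first order, as has been seen numerically \cite{LFB}. Define
\[
\Pi_{lm}=(-1)^{l-m}(S^z_lS^z_m-S^x_lS^x_m),
\]
and decompose $\Omega$ into states that are ergodic under $(2\mathbb Z)^d$ \cite{BR}. No periodic state has energy below $e(1)$ per bond, so almost every component has exactly this energy. In each component $\bm m_\Lambda$ converges in mean square to a constant vector, and by Eq.~(\ref{neel}) this vector is nonzero with positive probability. Take such a component, rotate the vector to the $z$ axis, and average over translations. In the resulting state
$(m^z_\Lambda)^2-(m^x_\Lambda)^2=|\Lambda|^{-2}\sum_{l\neq m}\Pi_{lm}$
has a positive expectation for large $\Lambda$. Hence $\Pi_{0r}$ has an expectation $p>0$ for some fixed $r\neq0$.

We must transfer this anisotropy from distance $r$ to nearest neighbors. We do so by a local modification, in the spirit of the finite-energy arguments of percolation theory \cite{BK}. The operator $\beta_l=(-1)^l(S_l^z+iS_l^x)$ raises $S_l^y$. Choose the phases of the $S^y$ basis so that its entries are $0$ and $1$. Then
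\[
\Pi_{lm}=\tfrac12(\beta_l\beta_m+\beta_l^\dagger\beta_m^\dagger),\qquad
\bm S_l\cdot\bm S_m=S^y_lS^y_m-\tfrac12(\beta_l\beta_m^\dagger+\beta_l^\dagger\beta_m),
\]
the second identity being for neighbors. For $0<\kappa\leq1$ the Hamiltonian
\[
H_\kappa=\sum_{\av{lm}}\bm S_l\cdot\bm S_m-\kappa\sum_l\Pi_{l,l+r}
\]
has nonpositive off-diagonal entries. It therefore has a normalized ground state $\phi$ with nonnegative entries, which we can take to be invariant under translations of the configurations. The state constructed above, restricted to $N$ sites, shows that the ground energy obeys $E_\kappa\leq N[de(1)-\kappa p]+o(N)$. Hence for fixed $\kappa$ and large $L$ we have $\av{\phi|\Pi_{0r}|\phi}\geq3p/4$, and the Heisenberg energy of $\phi$ is $e(1)+O(\kappa)$ per bond.

Fix a cube $\Lambda$ that contains $r$, the origin and its neighbors. Write $H_\kappa=H_{\rm in}+H_{\rm out}+H'$, where $H_{\rm in}$ consists of the Heisenberg bonds inside $\Lambda$ and $H_{\rm out}$ of all terms that do not touch $\Lambda$. Then $\|H_{\rm in}\|+\|H'\|\leq c_1$, independently of $\kappa$ and $L$. Let $K_{\rm out}\geq0$ be $H_{\rm out}$ minus its lowest eigenvalue. That eigenvalue differs from $E_\kappa$ by at most $c_1$. It follows that $\av{\phi|K_{\rm out}|\phi}\leq2c_1$, and that $E_\kappa-H_\kappa\geq-H_{\rm in}-K_{\rm out}-2c_1$ entry by entry. The exponential preserves this order among matrices with nonnegative off-diagonal entries. Thus, entry by entry,
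\begin{equation}
\phi=e^{t(E_\kappa-H_\kappa)}\phi\geq e^{-2c_1t}e^{-tH_{\rm in}}\chi,\qquad \chi=e^{-tK_{\rm out}}\phi\geq0 . \label{harnack}
\end{equation}
Since $(1-e^{-x})^2\leq x$, we have $\|\chi-\phi\|^2\leq2c_1t$. As $\|\Pi_{0r}\|=1/2$, the choice $t=p^2/32c_1$ gives $\av{\chi|\Pi_{0r}|\chi}\geq p/2$.

The matrix $e^{-tH_{\rm in}}$ has a strictly positive entry between any two configurations of $\Lambda$ with the same total $S^y$. So Eq.~(\ref{harnack}) implies $\phi\geq c_2U\chi$ for every permutation $U$ of the sites of $\Lambda$, with $c_2>0$ independent of $\kappa$ and $L$. Let $U$ take the pair $(0,r)$ to a bond $(0,m)$. The entries of $\Pi_{0m}$ are nonnegative, so
\begin{equation}
\av{\phi|S_0^xS_m^x-S_0^zS_m^z|\phi}=\av{\phi|\Pi_{0m}|\phi}\geq c_2^2\av{\chi|\Pi_{0r}|\chi}\geq c_2^2p/2\equiv3\eta .
\end{equation}
Of the three bond-averaged correlations of $\phi$, one is therefore at least $\eta$ above their mean $e(1)/3+O(\kappa)$, and one is at least $\eta$ below it. Rotate either of them to the $z$ axis and use the result as a trial state for $H$. Letting $L\to\infty$ and then $\kappa\to0$ proves Eq.~(\ref{kink}).

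We return to the ground state $\psi$ of $H$. Concavity gives $\eps e_L'(\Delta)\leq e_L(\Delta)-e_L(1)$, and $G^{xx}-G^{zz}=[e_L-(3+\eps)e_L']/2$. With Eq.~(\ref{kink}) this yields $|G^{xx}-G^{zz}|\geq3\eta/2-O(|\eps|)-o(1)$ as $L\to\infty$. Hence
\begin{equation}
|G^{xx}-G^{zz}|\geq\eta \label{delta}
\end{equation}
for small $\eps\neq0$ and large $L$. Here and below, ``large $L$'' is uniform on compact sets of nonzero $\eps$.

The second step is a lower bound on $|e_L''|$. We write $A\lesssim B$ when $A\leq{\rm const}\times B$ with a constant that depends only on $d$, and we put $A\circ B=(AB+BA)/2$. A family $A_l$ is called local if it consists of the translates of one Hermitian operator whose range and norm are bounded independently of $\eps$ and $L$. For Hermitian $A$ let
\[
\dot A=i[H,A],\qquad \cE(A)=\av{AKA}=\tfrac12\av{[A,[H,A]]} .
\]
Second-order perturbation theory gives $dN|e_L''|=2\av{\bar OK^{-1}\bar O}$ with $\bar O=O-\av O$. The Schwarz inequality then yields the Bogoliubov inequality
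\begin{equation}
\av{i[O,W]}^2\leq2dN\,|e_L''|\,\cE(W) \label{bog}
\end{equation}
for every Hermitian $W$. Inequalities of this kind, the uncertainty relation and Eq.~(\ref{IR}) have been used before to study single Goldstone modes \cite{PS,Koma}. Here $W$ must create pairs of them, on all length scales up to $|\eps|^{-1/2}$.

Let $R$ run over the values $1,2,4,\dots$ that do not exceed $|\eps|^{-1/2}$, and define
\begin{equation}
g_R(l)=\prod_{\mu=1}^d\frac{\max(R-|l_\mu|,0)}{R^2},\qquad f=\sum_RR^2\,g_R*g_R,\qquad \Phi=\sum_RR^{3-d},
\end{equation}
where $*$ denotes convolution. The number $\Phi$ is of order $|\eps|^{-1/2}$ for $d=2$ and of order $\ln(1/|\eps|)$ for $d=3$. The kernel $g_R$ has sum $1$, values $\lesssim R^{-d}$ and nearest-neighbor differences $\lesssim R^{-d-1}$. Its Fourier transform is $\hat g_R=\prod_\mu[\sin(Rk_\mu/2)/(R\sin(k_\mu/2))]^2\lesssim(1+R|k|)^{-2}$. Summing over $R$ gives
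\begin{equation}
0\leq\hat f(k)\lesssim\omega_k^{-2},\qquad \max_lf(l)^2\lesssim\Big(\sum_RR^{2-d}\Big)^2\lesssim\Phi . \label{fbound}
\end{equation}
We choose
\begin{equation}
W=\sum_{l,m}f(l-m)\,X_l\circ Y_m,\qquad X_l=i[O,Y_l]=S_l^x\sum_{m\sim l}S_m^z,
\end{equation}
where $m\sim l$ runs over the neighbors of $l$. We also write $A^R=g_R*A$ for a local family $A$, and
\[
a=f*X,\qquad b=f*Y,\qquad M=\av{X_0\circ a_0}=\sum_RR^2\av{(X_0^R)^2}.
\]
We shall show that, for small $\eps$ and large $L$,
\begin{equation}
M\gtrsim\Phi,\qquad \av{i[O,W]}\gtrsim NM,\qquad \cE(W)\lesssim NM . \label{three}
\end{equation}

We begin with the two-point functions. The density $Y_l$ is conserved up to the anisotropy:
\begin{equation}
\dot Y_l=\sum_{n\sim l}j_{ln}+\eps X_l,\qquad j_{ln}=i[\bm S_l\cdot\bm S_n,Y_l]=-j_{nl},\qquad [Y_l+Y_n,j_{ln}]=0 . \label{current}
\end{equation}
For any real function $h$ it follows that
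\begin{equation}
\cE\Big(\sum_lh_lY_l\Big)\lesssim\sum_{\av{ln}}(h_l-h_n)^2+|\eps|\sum_lh_l^2 . \label{fsum}
\end{equation}
Taking $h_l=\cos kl$ and $\sin kl$ gives $\av{\hat Y_k^\dagger K\hat Y_k}\lesssim\omega_k^2$. By Eq.~(\ref{IR}) and the Schwarz inequality, $s_k\equiv\av{\hat Y_k^\dagger\hat Y_k}\lesssim\omega_k$ for $|k|\leq1$. For the other momenta we use only $N^{-1}\sum_ks_k=1/4$. We obtain
\begin{equation}
\cE(Y_0^R)\lesssim R^{-d-2},\qquad \av{(Y_0^R)^2}\lesssim R^{-d-1},\qquad \av{b_0^2}\lesssim1+\frac1N\sum_k\omega_k^{-3}\lesssim\Phi . \label{Ybounds}
\end{equation}
In the middle estimate, the momenta $|k|>1$ contribute $\lesssim R^{-4}\leq R^{-d-1}$. The others contribute $\lesssim N^{-1}\sum_k\hat g_R^2\omega_k\lesssim R^{-d/2}R^{-(d+2)/2}$, by the Schwarz inequality and Parseval's identity. Equation (\ref{fbound}) also gives $\hat f^2\omega_k^2\lesssim\hat f$, which implies
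\begin{equation}
\av{(a_l-a_n)^2}+|\eps|\av{a_l^2}\lesssim M\qquad(n\sim l). \label{abound}
\end{equation}

A direct calculation gives
\[
\av{i[X_0^R,Y_0^R]}=2d\,(G^{xx}-G^{zz})\sum_lg_R(l)^2-G^{xx}\sum_{\av{ln}}[g_R(l)-g_R(n)]^2 .
\]
By Eq.~(\ref{delta}), its modulus is $\gtrsim R^{-d}$ once $R$ exceeds a fixed constant. The uncertainty relation and Eq.~(\ref{Ybounds}) then give $\av{(X_0^R)^2}\gtrsim R^{1-d}$. Summing over $R$ proves $M\gtrsim\Phi$ for small $\eps$. Moreover
\[
N^{-1}\av{i[O,W]}=M+\av{i[O,X_0]\circ b_0},
\]
and the last term is $\lesssim\Phi^{1/2}$ in modulus. Since $\Phi\to\infty$ as $\eps\to0$, the second estimate in Eq.~(\ref{three}) follows.

To estimate $\cE(W)$ we use the identity, valid for any operator $A$,
\begin{equation}
i[W,A]=\sum_m\left(i[X_m,A]\circ b_m+a_m\circ i[Y_m,A]\right). \label{leibniz}
\end{equation}
We abbreviate $(P,Z,Q)=\av{P\circ(Z\circ Q)}$ and note that
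\[
P\circ(Z\circ Q)=\tfrac12(PZQ+QZP)+\tfrac14[P,[Q,Z]] .
\]
Below, $Z$ is always local, while $P$ and $Q$ are convolutions of $f$ with local families. The double commutator then has norm $\lesssim\max f^2\lesssim\Phi$, so
\begin{equation}
|(P,Z,Q)-(Q,Z,P)|\lesssim\Phi,\qquad |(P,Z,Q)|\lesssim\av{P^2}^{1/2}\av{Q^2}^{1/2}+\Phi . \label{triple}
\end{equation}
Now $\dot W=\sum_l(\dot X_l\circ b_l+a_l\circ\dot Y_l)$. Since $f$ is even,
\[
i[W,\dot W]=\sum_l\left(b_l\circ i[W,\dot X_l]+\dot a_l\circ i[W,Y_l]+\dot b_l\circ i[W,X_l]+a_l\circ i[W,\dot Y_l]\right).
\]
Inserting Eq.~(\ref{leibniz}) and using $[Y_m,Y_l]=0$, we find $-2\cE(W)=T_1+\dots+T_6$, where
\begin{align*}
T_1&=\sum(b_l,i[X_m,\dot X_l],b_m),& T_2&=\sum(a_l,i[X_m,\dot Y_l],b_m),\\
T_3&=\sum(a_l,i[Y_m,\dot Y_l],a_m),& T_4&=\sum(\dot a_l,i[X_m,Y_l],b_m),\\
T_5&=\sum(\dot b_l,i[X_m,X_l],b_m),& T_6&=\sum\left[(b_l,i[Y_m,\dot X_l],a_m)+(\dot b_l,i[Y_m,X_l],a_m)\right].
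\end{align*}
The sums run over $l$ and $m$, and only pairs at bounded distance contribute.

The time derivative of $b_l\circ(i[Y_m,X_l]\circ a_m)$ has zero expectation. With the first part of Eq.~(\ref{triple}), this gives $|T_6-T_2-T_4|\lesssim N\Phi$. The second part gives $|T_1|\lesssim N\Phi$. In $T_2$ and $T_3$ we insert Eq.~(\ref{current}):
\begin{align*}
T_2&=\sum_{\av{ln},m}(a_l-a_n,\,i[X_m,j_{ln}],\,b_m)+\eps\sum_{l,m}(a_l,i[X_m,X_l],b_m),\\
T_3&=\sum_{\av{ln}}(a_l-a_n,\,i[Y_l,j_{ln}],\,a_l-a_n)+\eps\sum_{l,m}(a_l,i[Y_m,X_l],a_m).
\end{align*}
Equations (\ref{Ybounds}), (\ref{abound}) and (\ref{triple}) now give $|T_2|+|T_3|\lesssim N(M+\Phi)$.

The terms $T_4$ and $T_5$ need an auxiliary inequality. Let $Z$ be Hermitian, with $\|Z\|\leq\zeta$ and $\|[Z,[Z,H]]\|\leq\Gamma$. Then for every vector $v$
\begin{equation}
\|K^{1/2}Zv\|^2\lesssim\zeta^2\|K^{1/2}v\|^2+\Gamma\|v\|^2 . \label{product}
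\end{equation}
To see this, rescale to $\zeta=1$ and put $K(t)=e^{-itZ}Ke^{itZ}$. Since $\|K''(t)\|\leq\Gamma$, we have $K(t)+K(-t)\leq2K+\Gamma t^2$. Both terms on the left are nonnegative, so each obeys this bound, and
\[
\|K^{1/2}e^{itZ}v\|\leq\sqrt2\,\|K^{1/2}v\|+\sqrt\Gamma\,|t|\,\|v\| .
\]
Take a fixed smooth function of compact support that equals $x$ on $[-1,1]$. Its Fourier representation gives $Z=\int\theta(t)e^{itZ}dt$ with $\theta$ rapidly decreasing, and Eq.~(\ref{product}) follows.

Each of $T_4/N$ and $T_5/N$ is a sum of a bounded number of terms $\tau=((f*\dot A)_0,Z_0,b_q)$, where $A$ is $X$ or $Y$, the family $Z$ is local, and the lattice vector $q$ is bounded. We split both factors $f$ into scales and use translation invariance:
\begin{equation}
\tau=\sum_{R,R'}R^2R'^2\av{\dot A_0^R\circ V_{RR'}},\qquad V_{RR'}=\sum_nZ^{(n)}\circ Y_n^{R'},\qquad Z^{(n)}=\sum_lg_R(l)\,g_{R'}(l+q-n)Z_l .
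\end{equation}
For a sum $B=\sum_lh_lB_l$ of operators of bounded range and norm, we have $\|[B,[B,H]]\|\lesssim\sum_lh_l^2$. In particular $\cE(A_0^R)\lesssim R^{-d}$. Since $\av{\dot AV}=-i\av{AKV}$, the Schwarz inequality gives
\begin{equation}
|\av{\dot A_0^R\circ V_{RR'}}|\lesssim R^{-d/2}\,\cE(V_{RR'})^{1/2}. \label{AV}
\end{equation}

Let $R_<$ and $R_>$ be the smaller and the larger of $R$ and $R'$. The operator $Z^{(n)}$ is nonzero for $\lesssim R_>^d$ values of $n$. It contains $\lesssim R_<^d$ terms, with coefficients $\lesssim(RR')^{-d}$. Thus Eq.~(\ref{product}) applies to it with $\zeta\lesssim R_>^{-d}$ and $\Gamma\lesssim R_>^{-2d}R_<^{-d}$. We write $Z^{(n)}\circ Y_n^{R'}=Z^{(n)}Y_n^{R'}+\frac12[Y_n^{R'},Z^{(n)}]$. For the product we take $v=Y_n^{R'}\psi$ and use Eq.~(\ref{Ybounds}). The commutator is a sum like $Z^{(n)}$ with an additional factor $\lesssim R'^{-d}$, so $\cE(i[Y_n^{R'},Z^{(n)}])\lesssim R_>^{-2d}R_<^{-d}R'^{-2d}$. Altogether
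\begin{equation}
\cE(Z^{(n)}\circ Y_n^{R'})\lesssim R_>^{-2d}\left(R'^{-d-2}+R_<^{-d}R'^{-d-1}\right). \label{piece}
\end{equation}

If $R'\leq R$, the right side is $\lesssim R^{-2d}R'^{-d-2}$. The cross term ${\rm Re}\av{PKQ}=\frac12\av{[P,[H,Q]]}$ of two Hermitian operators vanishes when their supports are more than one bond apart. Each of the $\lesssim R^d$ terms of $V_{RR'}$ therefore couples to $\lesssim R'^d$ others, and
\[
\cE(V_{RR'})\lesssim R^{-d}R'^{-2}\qquad(R'\leq R).
\]
If $R'>R$, the triangle inequality for $\cE^{1/2}$ gives
\[
\cE(V_{RR'})^{1/2}\lesssim R'^{-(d+2)/2}+R^{-d/2}R'^{-(d+1)/2}\qquad(R'>R).
\]
Inserting these bounds into Eq.~(\ref{AV}), we find
\begin{equation}
|\tau|\lesssim\sum_{R'\leq R}R^{2-d}R'+\sum_{R<R'}\left(R^{2-d/2}R'^{1-d/2}+R^{2-d}R'^{(3-d)/2}\right)\lesssim\Phi .
\end{equation}
The last inequality holds because, for $d=2$ and $d=3$, the sum over the smaller scale is $\lesssim R_>^{3-d}$ in each term. Hence $|T_4|+|T_5|\lesssim N\Phi$ and $\cE(W)\lesssim N(M+\Phi)\lesssim NM$. This completes the proof of Eq.~(\ref{three}).

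Equations (\ref{bog}) and (\ref{three}) give, for small $\eps\neq0$ and large $L$,
\begin{equation}
|e_L''(1+\eps)|\gtrsim M\gtrsim\Phi\gtrsim\begin{cases}|\eps|^{-1/2},&d=2,\\ \ln(1/|\eps|),&d=3.\end{cases} \label{susc}
\end{equation}
By Eq.~(\ref{conc}), $C_L(1)-C_L(1\pm|\eps|)=2\int_0^{|\eps|}t\,|e_L''(1\pm t)|\,dt$. We keep only $t\geq|\eps|/2$, insert Eq.~(\ref{susc}) and let $L\to\infty$. This proves Eq.~(\ref{main}).

In summary, the concurrence of the XXZ model has zero slope at the isotropic point in every dimension. For the chain the peak is a parabola with coefficient $(7-4\ln2)/90$, and the dependence on the correlation length is logarithmic. On the square and cubic lattices N\'eel order produces a kink in the energy and an infinite curvature of the concurrence, so that neither a parabola nor a cusp describes the peak. The cubic case uses only long-established results, while the square case also uses the recent preprint \cite{Chadha}. The lower bounds (\ref{main}) have the order given by free spin waves, and we expect them to be sharp. We have not proved matching upper bounds; the upper bound established here is Eq.~(\ref{nocusp}).

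\end{document}
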